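\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\Var}[1]{\operatorname{\mathbf{Var}}\left[#1\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Balanced Allocation on Graphs by Random Walks:\\ The Maximum Load up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ bins are the nodes of a $d$-regular graph $G$, where $d\ge3$. Each of $n$ balls in turn performs a non-backtracking random walk of length $l$ from a random node and is placed on a least-loaded visited node. Pourmiri determined the maximum load up to a factor $\Oh(\log\log n)$ when $d=\omega(\log n)$, $l\to\infty$, and the girth is sufficiently large compared with $l$.

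We determine the maximum load up to an \emph{additive constant}, by an explicit formula. Either one of the assumptions on degree and girth suffices. The formula holds for every $d\ge3$ and $l\ge1$ if the girth is at least $l+1+\log_{d-1}(l+1)$. It holds for graphs of arbitrary girth if $d=\omega(l\log l)$ or if $l$ is bounded, and it then involves the numbers of nodes on short cycles. No expansion is needed, and both thresholds are essentially best possible. Whenever the girth exceeds $l$, the maximum load is, with probability $1-o(1)$,
\[
(1+o(1))\left(\frac{\log n}{(l+1)\,(l\log(d-1)+\log\log n)}+\frac{\log\log n}{\log(l+1)}\right)+\Oh(1).
\]
Finally, we show that the maximum load has bounded fluctuations for every regular graph and every $l$.
\end{abstract}

\section{Introduction}

When $n$ balls are thrown independently into $n$ bins, the fullest bin receives about $\log n/\log\log n$ of them. Azar et al.~\cite{ABKU} showed that this \emph{maximum load} drops to $\log_k\log n+\Oh(1)$ if each ball goes to a least-loaded bin among $k\ge2$ random ones. In a network it is cheaper to probe bins that are close to each other, and this leads to correlated choices. Kenthapadi and Panigrahy~\cite{KP} let each ball choose between the ends of a random edge of a regular graph. Godfrey~\cite{God} let it choose within a random hyperedge of size $\Omega(\log n)$.

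Pourmiri~\cite{Pou} introduced the following algorithm $\A(G,l)$ for a $d$-regular $n$-vertex graph $G$. Each ball starts at a uniformly random node and performs a non-backtracking random walk of length $l$. It is placed on a least-loaded visited node, with ties broken uniformly at random. Let $m^*$ be the maximum load after $n$ balls, and let $\gamma_G=\sqrt{\log_dn}$. The main theorem of~\cite{Pou} assumes that $d=\omega(\log n)$, that $\omega(1)\le l=o(\log_dn)$, and that the girth is large, in general of order $l\log\log n$. It states that, with high probability,
\[
m^*=\Oh\left(\frac{\log_dn\cdot\log\log n}{l^2}\right)\ \text{ if } l\le4\gamma_G,
\qquad
m^*=\Oh\left(\frac{\log\log n}{\log(l/\gamma_G)}\right)\ \text{ if } l\ge4\gamma_G.
\]
The accompanying lower bound is $\Omega(\log_dn/l^2)$. Smaller degrees are treated there by a modified algorithm.

\paragraph{Our Results.}
We determine $m^*$ up to an additive constant, for the unmodified algorithm. Graphs are simple, $d\ge3$, $l\ge1$, and $g$ denotes the girth of $G$. Put
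\[
k=l+1,\qquad q=d-1,\qquad p=\frac1{dq^{l-1}},\qquad z=\frac{\log n}{\log^2d},\qquad y=1+\frac{\log d}{\log(2+z)}.
\]
For $N\ge1$ and $0<\mu\le1$, let $\tau(N,\mu)$ be the largest integer $b\ge0$ with $N\mu^b/b!\ge1$, and let $\tau(0,\mu)=0$. Let $n_j$ be the number of nodes that lie on a cycle of length $j$. Define
\[
x_0=\frac{\tau(n,2p)}{k},\qquad x_j=\frac{\tau(n_j,2jp)}{j}\quad(3\le j\le k),
\]
and let $x^*$ be the largest of these numbers. Thus $x^*=x_0$ when $g>k$.

Fix a constant $k_0\ge2$ and a function $f$ that tends to infinity. We call $(G,l)$ \emph{admissible} if $k\le k_0$ or if both of the following hold:
\begin{itemize}
\item[(H1)] $q^{\lfloor(g-1)/2\rfloor}\ge f(k)\,k\log k$;
\item[(H2)] no cycle of $G$ has length strictly between $k$ and $k+\log_qk$.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, is that every admissible pair satisfies
\begin{equation}\label{eq:main}
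m^*=x^*+\log_ky+\Oh(1)
\end{equation}
with probability at least $1-1/\log n$. The constant depends only on $k_0$ and $f$. In particular, \eqref{eq:main} holds in each of three cases.
\begin{itemize}
\item[I.] $g\ge k+\log_qk$, with arbitrary $d\ge3$ and $l\ge1$. For $d>k$ this asks only that $g\ge l+2$.
\item[II.] $d=\omega(k\log k)$, with arbitrary girth. This includes all $d=\omega(\log n)$ and $l=\Oh(\log_dn)$.
\item[III.] $l=\Oh(1)$, with arbitrary degree and girth.
\end{itemize}
Each of I and II contains the whole range of the main theorem of~\cite{Pou}. Formula~\eqref{eq:main} can fail when $d=o(k\log k)$, and it can fail for cubic graphs of girth $k+\lfloor\log_2k\rfloor-1$ (Appendix~\ref{app:beyond}).

Under the sole assumption $g>l$ we obtain the asymptotic formula in the abstract (Corollary~\ref{cor:asym}). On such graphs the maximum load is therefore bounded if and only if $l=\Omega(\gamma_G)$ and $l\ge(\log n)^{\Omega(1)}$. The lower bound in~\eqref{eq:main} needs no assumption at all (Theorem~\ref{thm:lower}). Neither does the fact that $m^*$ has bounded fluctuations (Theorem~\ref{thm:tight}).

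The term $x^*$ is due to one path or one short cycle that contains many of the chosen walks, so no placement rule can avoid it. Hence $\A(G,l)$ is within $\log_ky+\Oh(1)$ of the best offline placement for admissible pairs. This difference is bounded when $d$ is at most polylogarithmic in $n$.

\paragraph{Comparison with Related Works.}
The closest work is~\cite{Pou}. For $l=1$ the process is that of~\cite{KP}, where the bounds are $\log\log n+\Oh(\log n/\log(d/\log^4n))+\Oh(1)$ from above and $\Omega(\log\log n+\log n/\log(d\log n))$ from below. For $l=1$ and $d=n-1$, formula~\eqref{eq:main} gives the classical value $\log_2\log n+\Oh(1)$. Greenhill, Mans and Pourmiri~\cite{GMP} obtain bounds of the form $\log_k\log n+\Oh(1/\varepsilon)$ for some linear number of balls. In their model the $k$ choices are sampled from a hyperedge of at least logarithmic size, and $\varepsilon$ measures how rarely two bins appear together. Bansal et al.~\cite{BPSS} give an $\Oh(\log\log n)$-competitive algorithm for two choices on irregular graphs. Tang and Subramanian~\cite{TS} study a different model, in which long non-backtracking walks supply the choices of successive balls. They observe that short cycles force a large load in that model.

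\paragraph{Techniques.}
As in~\cite{KP,Pou}, the upper bound uses a witness for a high load, and the lower bound starts from a path that is chosen many times. For an additive error, the two estimates have to agree up to the cost of a bounded number of layers of balls.

Our witness is a sequence of node sets, one for each load level. While these sets are small, we extract a \emph{spine} of balls whose order of arrival is forced. This order produces exactly the factorial in the definition of $\tau$. For larger sets, each level either multiplies the size of the set or is very unlikely, and this produces the term $\log_ky$. We then stop and apply a Key Lemma, which gives a Poisson-type tail for the minimum load of an arbitrary set. It replaces the $(\alpha,n_1)$-uniformity of~\cite{Pou}, which needed large degree and lost a constant factor. The monotone coupling that we use appears in~\cite{Pou}; see~\cite{BSSS} for its analogue for local search.

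\paragraph{Discussion and Open Problems.}
We do not have an explicit formula for pairs that are not admissible. The examples in Appendix~\ref{app:beyond} show that it would have to involve further subgraphs. We have not tried to optimize the additive constant, and we do not treat the case of many more balls than bins.

\paragraph{Outline.}
Section~\ref{sec:pre} sets up the process and states the Key Lemma. Section~\ref{sec:wit} builds the witness and bounds its probability. Section~\ref{sec:main} proves the main theorem. The deferred proofs and the lower bound are in the appendices.

\section{Notations, Definitions and Preliminaries}\label{sec:pre}

Logarithms without a base are natural. Implicit constants, and the meaning of ``large'', depend only on $k_0$ and $f$. We may assume that $n$ is large. With $\lambda=\log(1/p)$ we have
\begin{equation}\label{eq:elem}
\max\{d,k\}\le e^\lambda,\qquad \tfrac14k\log d\le l\log q\le\lambda\le k\log q,\qquad 1\le y\le3\log d.
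\end{equation}

A \emph{walk} means a directed non-backtracking walk of length $l$. We also write $W$ for the set of nodes of a walk $W$. We run the algorithm in continuous time: for each walk, the balls that choose it arrive as an independent Poisson process of rate $p$. Each ball carries a uniformly random \emph{ranking} of the distinct nodes of its walk, and goes to the first least-loaded node in this ranking.

For every node $v$ and every position, the walks that visit $v$ at that position have total rate $1$. So the total rate is $n$, and the walks through a given node have rate at most $k$. Let $N(S)$ be the number of walks inside a set $S$. Their rate is $\nu(S)=pN(S)\le|S|$.

Let $h_t(v)$ be the load of $v$ at time $t$. The first $n$ balls realize $\A(G,l)$. Since $n$ is a median of the Poisson distribution with mean $n$,
\begin{equation}\label{eq:poi}
\Pr{m^*\ge x}\le2\Pr{\max h_1\ge x},\qquad \Pr{m^*<x}\le2\Pr{\max h_1<x}.
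\end{equation}
A set is \emph{$r$-loaded} if each of its nodes has load at least $r$. The $r$-th ball placed on a node has \emph{level} $r$. When such a ball arrives, its walk is $(r-1)$-loaded, and the nodes ranked before its destination are $r$-loaded.

We use three standard facts about a Poisson process $\Pi$ with finite intensity measure $\kappa$; see~\cite[Chapters 4, 18 and 20]{LP}. The \emph{Mecke formula} says that, for $F\ge0$,
\[
\mathbf E\sum F\big(b_1,\dots,b_s;\Pi\setminus\{b_1,\dots,b_s\}\big)=\int\Ex{F(b_1,\dots,b_s;\Pi)}\,d\kappa^s,
\]
where the sum is over tuples of distinct points. We call the $\kappa^s$-measure of a set of tuples its \emph{weight}. The \emph{Poincar\'e inequality} says that $\Var{F}\le\int\Ex{(F(\Pi\cup\{b\})-F(\Pi))^2}\kappa(db)$ for square-integrable $F$. The \emph{Harris inequality} says that increasing events are positively correlated.

The results of this section are proved in Appendix~\ref{app:pre}. The first two hold for every pair $(G,l)$.

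\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] Inserting a ball before time $t$ raises one coordinate of $h_t$ by one and leaves the others unchanged.
\item[(ii)] Deleting any set of balls of level greater than $r$ does not change $\min\{h_t,r\}$.
\item[(iii)] Suppose that $F$ increases by $0$ or $1$ whenever one load increases by one, and let $\phi(t)=\Ex{F(h_t)}$. Then $\Var{F(h_t)}\le t\phi'(t)$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:spread}
Let $v_1,\dots,v_s$ be distinct nodes and let $\rho\ge1$ be an integer. Suppose that the nodes within distance $l$ of $\{v_1,\dots,v_s\}$ span no cycle of length at most $2\rho$. Let $W_1,\dots,W_s$ be independent, where $W_i$ is uniform among the walks that visit $v_i$ at a prescribed position. Then, for $0<u\le q^\rho$,
\[
\Pr{\,|W_1\cup\dots\cup W_s|<u}\le\rho\,2^{ks/\rho}\,(u/q^\rho)^{\beta},\qquad\text{where }\beta=\frac{ks-u-2(\rho-1)s}{\rho}.
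\]
If also $u\le ks/4$ and $\rho\le k/8$, this is at most $\rho\,(4u/q^\rho)^{ks/(2\rho)}$.
\end{lem}

\subsection{Appearance Probability of an $r$-Loaded Set}

\begin{lem}[Key Lemma]\label{lem:key}
Suppose that $k\le k_0$ or that (H1) holds. There is a constant $K\ge2^{13}$ such that, for every nonempty set $S$, every $t>0$ and every integer $r\ge1$,
\[
\Pr{S\text{ is $r$-loaded at time }t}\le(Kt/r)^{r|S|/2}.
\]
\end{lem}

\begin{cor}\label{cor:key}
Under the same assumption, let $c=\lceil2K^2\rceil$, $r\ge c$, $t\le1$, $\vartheta>0$ and $|S|=s\ge1$. Then
\[
\Pr{S\text{ is $r$-loaded at time }t}\le e^{-5s}\min\left\{1,\ e^{\vartheta t/2}(2+\vartheta/s)^{-rs/8}\right\}.
\]
\end{cor}

\section{Witness Graph}\label{sec:wit}

In this section $(G,l)$ is admissible, and we bound the upper tail of the load of a fixed node $v$. Fix an integer $\vartheta\ge3$ with $\vartheta>x_0$, and put $D=1000$. Let $g(v)$ be the girth of the subgraph induced by the nodes within distance $(D+2)k$ of $v$. Define
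\[
w=\min\{k,g(v)\},\qquad
\mu=\begin{cases}2wp&\text{if }g(v)\le k,\\ 2p&\text{otherwise,}\end{cases}
\]
\[
\theta=w\vartheta,\qquad\Lambda=\log(\theta/\mu),\qquad\xi=\max\{\lambda,\log\vartheta\}.
\]
We call $(w,\mu)$ the \emph{type} of $v$. A walk is a path or contains a cycle, so every walk within distance $(D+2)k$ of $v$ has at least $w$ nodes. We will show that each additional level at $v$ costs a factor $e^{-w\Lambda}$.

Since $k\vartheta>\tau(n,2p)$, we have $\log n\le k\vartheta\log(k\vartheta/2p)$. Together with~\eqref{eq:elem} and $2p\le\mu\le2wp$, this gives
\begin{equation}\label{eq:xi}
\log n\le3k\vartheta\xi\le e^{5\xi},\qquad \xi\le\Lambda\le3\xi.
\end{equation}
In particular, $\xi$ is large.

The first lemma controls small sets. For $1\le a\le(D-1)w$, let $\gamma_a$ be the maximum of $\nu(S)(\nu(S)/\mu)^{w/a}$ over the connected sets $S\ni v$ of size $w+a$, or $0$ if there is no such set.

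\begin{lem}\label{lem:small}
Every connected set $S\ni v$ of size $w$ satisfies $\nu(S)\le\mu$. Moreover, $\sum_a\gamma_a=\Oh(w\Lambda)$. If $\mu$ is replaced by $2wp$, both statements hold without (H2).
\end{lem}

This is the only place where (H2) is used. The second lemma controls larger sets. The proofs are in Appendices~\ref{app:small} and~\ref{app:sched}.

\begin{lem}\label{lem:sched}
There are integers $0\le J\le\log_ky+3$ and $Dw=s_0<\dots<s_J$ with the following properties.
\begin{itemize}
\item[(i)] Let $i<J$, and let $U$ be a set of $s_i$ nodes within distance $Dw+il$ of $v$. Consider the tuples $(b_u)_{u\in U}$ of balls arriving in $[0,1]$ such that the walk of $b_u$ visits $u$. Those whose walks cover fewer than $s_{i+1}$ nodes have weight at most $e^{-4w\xi}$.
\item[(ii)] $\prod_{j<i}2k^{s_j}\le e^{4s_i}$ for every $i\le J$.
\item[(iii)] $s_J\log(2+\vartheta/s_J)\ge24w\xi$.
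\end{itemize}
\end{lem}

\subsection{Construction of Witness Graph}

Suppose that $h_1(v)>X$, where $X\ge c$ is an integer. The witness is built by two procedures.

\paragraph{Close.}
Let $S_0$ be the walk of the ball of level $X+1$ on $v$. It is $X$-loaded. Suppose that $S_i$ is $(X-i)$-loaded, $|S_i|<Dw$ and $X-i>c$. The \emph{layer} $B_i$ consists of the balls of level $X-i$ on the nodes of $S_i$. Let $S_{i+1}$ be the union of their walks. This set is connected, contains $S_i$, and is $(X-i-1)$-loaded. Let $I$ be the index at which the procedure stops, and let $m=\max\{I-1,0\}$. We keep only the layers $B_i$ with $i<m$. For these layers $|S_{i+1}|<Dw$. Put $a_i=|S_i|-w\ge0$.

The \emph{spine} of $B_i$ consists of its $w$ earliest balls. The other $a_i$ balls are its \emph{excess}. When the first ball of $B_i$ arrives, at least $w$ nodes of $S_{i+1}$ are already $(X-i-1)$-loaded. Therefore
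\begin{equation}\label{eq:order}
\text{the spine of $B_{i+1}$ arrives before every ball of $B_i$.}
\end{equation}

Let $m_0$ be the number of indices $i<m$ with $a_{i+1}=0$. If $m_0\ge1$, let $T$ be the arrival time of the first ball of $B_{m_0-1}$. Its walk covers all of $S_{m_0}$, so the entire next layer arrives before $T$. If $m_0=0$, let $T=1$. In both cases, induction shows that all layers $B_i$ with $i\ge m_0$ arrive by time $T$, and that $S_I$ is $(X-I)$-loaded at time $T$. By~\eqref{eq:order}, the layers with $i<m_0$ arrive in $[T,1]$. Let $t$ be $T$ rounded up to a multiple of $1/\theta$.

\paragraph{Spread.}
If $|S_I|<Dw$, then $I=X-c$. In this case we put $U_0=\emptyset$ and the witness is complete. Otherwise, choose a connected set $U_0\subseteq S_I$ of size $s_0$ that contains $v$, and start with $i=0$ and $r=X-I$. While $i<J$ and $r>c$, take as the next layer the balls of level $r$ on $U_i$.
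\begin{itemize}
\item If their walks cover fewer than $s_{i+1}$ nodes, the layer is \emph{slow}. We decrease $r$ by one.
\item Otherwise the layer is \emph{fast}. We let $U_{i+1}$ consist of the first $s_{i+1}$ covered nodes in a fixed order of $V(G)$. We increase $i$ by one and decrease $r$ by one.
\end{itemize}
Throughout, $U_i$ is $r$-loaded at time $t$ and lies within distance $Dw+il$ of $v$. Let $i^*$ and $r^*$ be the final values, and let $\sigma$ be the number of slow layers. Then
\begin{equation}\label{eq:levels}
X=I+\sigma+i^*+r^*,\qquad r^*\ge c,\qquad\text{and either } i^*=J\text{ or }r^*=c.
\end{equation}

\subsection{Appearance Probability of Witness Graph}

\begin{lem}\label{lem:wit}
For every integer $X\ge c$,
\[
\Pr{h_1(v)>X}\le(X+1)^{2Dw}\exp\big\{\theta-w\Lambda\,(X-\log_ky-\Oh(1))\big\}.
\]
\end{lem}

\begin{proof}
The \emph{frame} of a witness consists of $t$, $I$, $U_0$ and, if $m\ge1$, the chain $S_0\subseteq\dots\subseteq S_m$. Traversing a spanning tree shows that at most $d^{2Dw}$ connected sets of size between $2$ and $Dw$ contain $v$. The chain is determined by $S_m$ and the index at which each node enters it. So the number of frames is at most
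\[
2\theta\,d^{4Dw}(X+1)^{Dw+1}\le(X+1)^{2Dw}e^{\Oh(w\Lambda)}.
\]

Fix a frame. If $U_0\neq\emptyset$, also fix $i^*$ and the number of slow layers for each value of $i$. This determines $r^*$. The balls in the layers are distinct and have level greater than $r^*$. By Lemma~\ref{lem:basic}(ii), $U_{i^*}$ is still $r^*$-loaded at time $t$ after they are deleted. The Mecke formula therefore bounds the probability of such a witness by $P_1P_2P_3$. Here $P_1$ is the weight of the layers kept from {\sf Close}, $P_2$ is the weight of the layers from {\sf Spread}, and $P_3$ is the largest probability that a fixed set of size $s_{i^*}$ is $r^*$-loaded at time $t$. If $U_0=\emptyset$, the bound is $P_1$.

\emph{Bounding $P_1$.} We claim that
\begin{equation}\label{eq:P1}
P_1\le\exp\{\theta-\vartheta t/2-w\Lambda(m-\Oh(1))\}.
\end{equation}
This is trivial for $m=0$. Otherwise write $\nu_i=\nu(S_i)$. By~\eqref{eq:order}, the spines form a single sequence ordered by time. Their weight is at most
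\begin{equation}\label{eq:spine}
\frac{(1-t+1/\theta)^{wm_0}}{(wm_0)!}\cdot\frac{t^{w(m-m_0)}}{(w(m-m_0))!}\prod_{i<m}\nu_{i+1}^w
\le e^{\theta+1-\vartheta t/2}\,\theta^{-wm}\,2^{m-m_0}\prod_{i<m}\nu_{i+1}^w.
\end{equation}
Here we used $x^b/b!\le e^{\zeta x}\zeta^{-b}$, first with $\zeta=\theta$ and then with $\zeta=\theta-\vartheta/2=\theta(1-\frac1{2w})$, together with $(1-\frac1{2w})^{-w}\le2$.

For $a\ge1$, let $E_a$ be the number of indices $i<m$ with $a_i=a$. If $E_a\ge1$, all but the last of these indices have the same set $S_{i+1}$. Their excess balls thus form two unordered groups, of sizes $a(E_a-1)$ and $a$. Since $(aE_a)!\le2^{aE_a}(a(E_a-1))!\,a!$, all the excess balls together have weight at most
\begin{equation}\label{eq:excess}
\prod_{i<m}\nu_{i+1}^{a_i}\ \prod_{a\ge1}\frac{2^{aE_a}}{(aE_a)!}.
\end{equation}
We have $p\le\nu_0\le\dots\le\nu_m\le Dw$ and $w+a_i\le Dw$. Telescoping, Lemma~\ref{lem:small} and the definition of $\gamma_a$ give
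\[
\prod_{i<m}\nu_{i+1}^{w+a_i}\le\left(\frac{\nu_m}{\nu_0}\right)^{Dw}\prod_{i<m}\nu_i^{w+a_i}\le e^{\Oh(w\Lambda)}\mu^{wm}\prod_{a\ge1}\gamma_a^{aE_a}.
\]
Also $m-m_0\le1+\sum_aaE_a$. Multiplying~\eqref{eq:spine} by~\eqref{eq:excess}, we get
\[
P_1\le e^{\theta-\vartheta t/2+\Oh(w\Lambda)}\,(\mu/\theta)^{wm}\prod_{a\ge1}\frac{(4\gamma_a)^{aE_a}}{(aE_a)!}.
\]
The last product is at most $\exp(4\sum_a\gamma_a)=e^{\Oh(w\Lambda)}$ by Lemma~\ref{lem:small}. This proves~\eqref{eq:P1}. It also settles the frames with $U_0=\emptyset$, since they have $m\ge X-c-1$.

\emph{Bounding $P_2$ and $P_3$.} We integrate over the layers of {\sf Spread} one at a time. A fast layer on $U_i$ has weight at most $k^{s_i}$. A slow layer has weight at most $e^{-4w\xi}\le\frac12e^{-w\Lambda}$, by Lemma~\ref{lem:sched}(i). Hence
\[
P_2\le2^{-\sigma}e^{-w\Lambda\sigma}\prod_{i<i^*}k^{s_i}.
\]
We apply the first bound of Corollary~\ref{cor:key} if $r^*=c$. If $i^*=J$, we apply the second bound and Lemma~\ref{lem:sched}(iii). In both cases
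\[
P_3\le\exp\{\vartheta t/2-5s_{i^*}-w\Lambda(r^*-c)\}.
\]
By~\eqref{eq:levels}, $m+\sigma+r^*\ge X-J-1$. Therefore
\[
P_1P_2P_3\le\exp\{\theta-w\Lambda(X-J-\Oh(1))\}\cdot2^{-\sigma}e^{-5s_{i^*}}\prod_{i<i^*}k^{s_i}.
\]
Summing $2^{-\sigma}$ over the numbers of slow layers gives at most $2^{i^*+1}$. By Lemma~\ref{lem:sched}(ii), the expression after the exponential then sums to at most $\sum_{i^*}2e^{-s_{i^*}}\le1$. It remains to sum over the frames and to use $J\le\log_ky+3$.
\end{proof}

\section{Balanced Allocation on Regular Graphs}\label{sec:main}

Recall $x^*$ and $y$ from the introduction. From now on $\vartheta=\lfloor x^*\rfloor+3$, and $\xi=\max\{\lambda,\log\vartheta\}$ as before.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for every $d\ge3$, every $l\ge1$ and every $d$-regular $n$-vertex graph $G$ for which $(G,l)$ is admissible,
\[
\Pr{\,\left|m^*-x^*-\log_ky\right|>C}\le\frac1{\log n}.
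\]
Moreover, for every integer $r\ge C$,
\begin{equation}\label{eq:tail}
\Pr{m^*>\vartheta+\lceil\log_ky\rceil+r}\le6\exp\big(-\min\{g,k\}\,\xi r/2\big).
\end{equation}
\end{thm}

\begin{proof}
Fix a type $(w,\mu)$ that occurs in $G$. Let $n_*=n$ if $\mu=2p$, and let $n_*=n_w$ otherwise. In the second case, every node of this type is within distance $(D+2)k$ of a $w$-cycle. By~\eqref{eq:elem}, there are at most $n_*e^{\Oh(\Lambda)}$ nodes of this type in either case.

We have $\theta=w\vartheta>\tau(n_*,\mu)$ and $\theta!\le e\sqrt\theta\,(\theta/e)^\theta$. Hence
\[
n_*e^{\theta-w\Lambda\vartheta}=n_*(e\mu/\theta)^\theta\le e\sqrt\theta\cdot n_*\mu^\theta/\theta!\le e\sqrt\theta=e^{\Oh(\Lambda)}.
\]
Let $X=\vartheta+\lceil\log_ky\rceil+r$. Then $\log(X+1)\le\Oh(\Lambda)+\log(1+r)$. By Lemma~\ref{lem:wit}, the probability that some node of this type has load greater than $X$ at time $1$ is at most
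\[
\exp\{-w\Lambda(r-\Oh(1))+2Dw\log(1+r)\}\le e^{-w\xi r/2},
\]
once $r$ exceeds a constant. Every type has $w\ge\min\{g,k\}$. Each value of $w$ belongs to at most one type, except that $w=k$ may belong to two. Summing over the types and using~\eqref{eq:poi} gives~\eqref{eq:tail}.

By~\eqref{eq:xi}, $\xi\ge\frac15\log\log n$. So the right side of~\eqref{eq:tail} is $\Oh(\log^{-2}n)$ for a suitable constant $r$. The matching lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\begin{cor}\label{cor:asym}
Let $d\ge3$ and $l\ge1$ be arbitrary, and suppose that $g>l$. Put
\[
F_1=\frac{\log n}{k\,(l\log q+\log\log n)},\qquad F_2=\frac{\log\log n}{\log k}.
\]
Then $m^*=(1+o(1))(F_1+F_2)+\Oh(1)$ with probability $1-o(1)$. For fixed $\varepsilon\in(0,1)$, the bound $m^*\le(1+\varepsilon)(F_1+F_2)+\Oh(1)$ holds with probability $1-n^{-\Omega(\varepsilon)}$.
\end{cor}

\begin{proof}
Condition (H1) holds with $f(k)=2^{\lfloor(k-1)/2\rfloor}/(k\log k)$, and every node has $w=k$. For $k=2$ the pair is admissible, and we put $x'=x_0$. For $k\ge3$ we give every node the value $\mu=2kp$ and put $x'=\tau(n,2kp)/k$. By the last statement of Lemma~\ref{lem:small}, the proof of~\eqref{eq:tail} applies with $x'$ in place of $x^*$. Together with Theorem~\ref{thm:lower}, this gives
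\[
x_0-\Oh(1)\le m^*-\log_ky\le x'+\Oh(1)
\]
with probability $1-o(1)$.

Let $B=l\log q+\log\log n$, so that $B\to\infty$ and $k=\Oh(B)$. Suppose that $2p\le\mu\le2kp$ and that $b\ge1$ has the order of $(\log n)/B$. Stirling's formula gives $\log(b!/\mu^b)=b\,(B+\Oh(\log B))$. If $B\ge\log n$, then $\tau(n,\mu)=\Oh(1)$. Hence both $x_0$ and $x'$ equal $(1+o(1))F_1+\Oh(1)$.

Next, $\log_ky\le F_2+\Oh(1)$ by~\eqref{eq:elem}. If $\log d\ge\sqrt{\log n}$, then $y\ge\log d/\log3$ and $B\le2k\log d$, so $(\log n)/y\le3k^2F_1$. Otherwise $B\le2k\sqrt{\log n}$, so $\log n\le4k^4F_1^2$. In both cases
\[
F_2-\log_ky\le\Oh(1)+2\log_k(1+F_1)\le\Oh(1)+\frac{2\sqrt{F_1}}{\log k}\le\Oh(1)+\frac{F_1+F_2}{\sqrt{\log k\cdot\log\log n}}.
\]
This proves the first claim. By~\eqref{eq:xi}, the right side of~\eqref{eq:tail} is at most $6n^{-r/(6\vartheta)}$. Taking $r=\lceil\varepsilon\vartheta/2+C\rceil$ proves the second.
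\end{proof}

\appendix

\section{Omitted Proofs of Section~\ref{sec:pre}}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Let $h\le h'$ be load vectors, and suppose that a ball goes to $u$ under $h$. If $h(u)=h'(u)$, then $u$ is also the first least-loaded node under $h'$. So each ball preserves the inequality $h\le h'$. The claim follows because the total loads differ by one.

(ii) If the walk of a ball is $r$-loaded, the ball does not change $\min\{h,r\}$. Otherwise its destination is determined by $\min\{h,r\}$. Now use induction over the arrivals.

(iii) Let $\psi(j)$ be the mean of $F$ after $j$ balls, and let $R$ be Poisson with mean $nt$. Inserting an independent ball at a uniform time among $j$ independent balls gives $j+1$ independent balls. By (i), the insertion changes $F$ by $0$ or $1$. The Poincar\'e inequality thus gives $\Var{F(h_t)}\le nt\,\Ex{\psi(R+1)-\psi(R)}$. This equals $t\phi'(t)$, since $\phi(t)=\Ex{\psi(R)}$.
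\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We may assume that $\beta>0$. Reveal the walks one step at a time, each as two arms that start at $v_i$. Initially the nodes $v_1,\dots,v_s$ are seen. A step is \emph{old} if it ends at a node that has already been seen.

If the union has fewer than $u$ nodes, then more than $ls-(u-s)=ks-u$ steps are old. At most $2(\rho-1)s$ steps have index less than $\rho$ in their arm. Divide the other steps into classes according to their index modulo $\rho$. Each class has at most $ks/\rho$ steps, and some class has at least $\beta$ old steps.

Consider a step in a given class, and condition on the situation $\rho$ steps earlier. By the girth assumption, the end of the step is uniform on at least $q^\rho$ nodes and differs from the intermediate nodes. So it is old with probability at most $u/q^\rho$, provided that fewer than $u$ nodes had been seen. These blocks of $\rho$ steps are disjoint for different steps of the class. A union bound over the class and over its subsets of size $\lceil\beta\rceil$ gives the first bound. Under the additional assumptions $\beta\ge ks/(2\rho)$, which gives the second.
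\end{proof}

\subsection{Proof of the Key Lemma}

\begin{lem}\label{lem:rank}
Suppose that $k\le k_0$ or that (H1) holds. There is a constant $\alpha\ge1$ such that, for every node $u$ and every $j$, the balls that rank $u$ in place $j$ have rate at most $\alpha$.
\end{lem}

\begin{proof}
This rate is at most $\sum_{i=0}^l\Ex{1/|W^{(i)}|}$, where $W^{(i)}$ is uniform among the walks that visit $u$ at position $i$. The sum is at most $k$, so we may assume that $k$ is large. Let $\rho$ be the least integer with $q^\rho\ge ek$. Then $\rho=\Oh(\log k)$, and $g>2\rho$ by (H1). Lemma~\ref{lem:spread} with $s=1$ gives $\Pr{|W^{(i)}|<k/4}\le\rho e^{-k/(2\rho)}\le1/k$. Hence the sum is at most $5$.
\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{lem:key}]
Divide time into slots of length $\varepsilon$, and suppose that $\eta=16\alpha\varepsilon\le1/16$. Put $Z_0=0$ and $Z_i(u)=(h_{i\varepsilon}(u)-i+1)^+$ for $i\ge1$. Write $Z_i(S)$ for the sum over $S$. A ball of slot $i$ is \emph{high} if its level is at least $i$. Then $Z_i(u)$ equals $(Z_{i-1}(u)-1)^+$ plus the number of high balls of slot $i$ that are placed on $u$. We prove by induction on $i$ that, for every set $S$ and every integer $b$,
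\begin{equation}\label{eq:queue}
\Pr{Z_i(S)\ge b}\le16^{|S|}\eta^b.
\end{equation}
This is clear if $i=0$ or $S=\emptyset$. Assume that it holds for $i-1$. For a fixed set $A$, a union bound over the set $A'\subseteq A$ on which $Z_{i-1}$ is positive gives
\begin{equation}\label{eq:past}
\Pr{\sum_{u\in A}(Z_{i-1}(u)-1)^+\ge b'}\le\sum_{A'\subseteq A}16^{|A'|}\eta^{b'+|A'|}\le2^{|A|}\eta^{b'}.
\end{equation}

The \emph{prefix} of a ball is its ranking up to and including its destination. Every node in the prefix of a high ball of slot $i$ has $Z_i\ge1$. We explore these balls using a list of nodes, initially $S$, and a pointer to the first entry of the list. Let $u$ be the node under the pointer.
\begin{itemize}
\item Suppose that $u$ is the first listed node in the prefix of some unused high ball of slot $i$. We use such a ball, append the unlisted nodes of its prefix in their ranked order, and record their number $j\ge0$.
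\item Otherwise we advance the pointer and record the letter $*$.
\end{itemize}
We stop when the pointer leaves the list. Let $A$ be the final list, and let $j_1,\dots,j_R$ be the recorded numbers. Their sum is $|A|-|S|$, and the record has $|A|$ letters $*$.

Every high ball of slot $i$ whose prefix meets $A$ has been used. Otherwise the pointer could not have passed the first node of that prefix that belongs to $A$. If $Z_i(S)\ge b$, then $Z_i(A)\ge b+|A|-|S|$, and so
\[
\sum_{u\in A}(Z_{i-1}(u)-1)^+\ge b+|A|-|S|-R.
\]

Now fix a record. The list and the pointer at each moment are determined by the rankings of the balls used so far, since a letter $j$ appends the first $j$ unlisted nodes of a ranking. The ball used at a letter $j$ ranks the node under the pointer in one of its first $j+1$ places. By Lemma~\ref{lem:rank}, the expected number of sequences of distinct balls of slot $i$ that fit these rules is at most $\prod_{a=1}^R\alpha\varepsilon(j_a+1)$. The arrivals and rankings of slot $i$ are independent of $Z_{i-1}$. Hence~\eqref{eq:past} gives
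\begin{align*}
\Pr{Z_i(S)\ge b}&\le\sum_{\text{records}}2^{|A|}\eta^{b+|A|-|S|-R}\prod_{a=1}^R\alpha\varepsilon(j_a+1)\\
&=4^{|S|}\eta^b\sum_{\text{records}}2^{-|A|}\prod_{a=1}^R\frac{(j_a+1)(4\eta)^{j_a}}{16}.
\end{align*}
In the last sum each letter contributes one factor. The factors of all possible letters add up to $\frac12+\frac1{16}(1-4\eta)^{-2}<\frac34$. So the sum over all words is at most $4$, and~\eqref{eq:queue} follows.

Put $K=2^{13}\alpha$. We may assume that $Kt<r$. Take $i=\lceil r/2\rceil$ and $\varepsilon=t/i$, so that $\eta\le32\alpha t/r<1/16$. If $S$ is $r$-loaded at time $t$, then $Z_i(S)\ge r|S|/2$. By~\eqref{eq:queue}, this has probability at most $16^{|S|}(32\alpha t/r)^{r|S|/2}\le(Kt/r)^{r|S|/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:key}]
The bound $e^{-5s}$ is immediate from the Key Lemma. Using $t\le1$, and separately maximizing over all $t>0$, we get
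\[
e^{-\vartheta t/2}(Kt/r)^{rs/2}\le\min\{K/r,\ Ks/\vartheta\}^{rs/2}.
\]
This minimum is at most $(2+\vartheta/s)^{-1/2}$: use its first term if $\vartheta/s\le2K^2$, and its second term otherwise. Finally, $(2+\vartheta/s)^{-rs/8}\le2^{-rs/8}\le e^{-5s}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

\begin{proof}
Let $S\ni v$ be connected, with $|S|=w+a\le Dw$. Write $N=N(S)$ and $\gamma=pN(pN/\mu)^{w/a}$. We may assume that $N>0$, and then $N\ge2$. The graph $G[S]$ has girth at least $g(v)\ge w$.

If $a=0$, then $G[S]$ is a tree, with $N\le2$, or it is a $w$-cycle, with $N=2w$. The latter requires $g(v)\le k$. So $\nu(S)\le\mu$.

If $k$ is bounded, then so are $N$ and the number of values of $a$. Assume therefore that $k$ is large. Then $w\ge3$. Also $q^w\ge k$, since either $w=k$, or $w\ge g$ and (H1) applies. We show that $\gamma=\Oh(1/k)$, with three exceptional values of $a$ for which $\gamma=\Oh(w\Lambda)$. As there are at most $Dk$ values of $a$, this suffices. We will use $p\le q^{-l}\le2^{-l}$.

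\emph{Sets with $a\ge w/4$.} Let $\rho=\lfloor(w-1)/2\rfloor\ge w/4$. A non-backtracking segment of length at most $\rho$ in $G[S]$ is determined by its ends. Hence $N\le(Dw)^{1+\lceil l/\rho\rceil}\le(Dw)^{6k/w}$. Since $q^w$ is large and $w\le\log_2(q^w)$, we have $(Dw)^{120}\le q^w$. Thus $\gamma\le pN^5\le q^{-l+k/4}=\Oh(1/k)$.

From now on $1\le a<w/4$. Two distinct cycles in a graph of girth at least $w$ cover at least $3w/2-1$ nodes. So $G[S]$ has at most one cycle.

\emph{Trees.} Here every walk is a path. Take one of them and delete a middle edge $e$ of it. Both parts of the tree have at most $\lceil k/2\rceil+a<k$ nodes, so every walk uses $e$. Let $u_i$ and $u_i'$ count the nodes at depth $i$ in the two parts, rooted at the ends of $e$. Then $N/2=\sum_iu_iu'_{l-1-i}$.

Let $i_1<\dots<i_r$ index the nonzero terms, and put $b_j=u_{i_j}+u'_{l-1-i_j}-1\ge1$. Counting nodes gives
\[
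k+a\ge(i_r+1)+(l-i_1)+\sum_j(b_j-1)\ge k-1+\sum_jb_j.
\]
The function $(b+1)^2$ is superadditive for $b\ge1$. Hence $N/2\le\sum_j(b_j+1)^2/4\le(a+2)^2/4$. As $N/2$ is an integer, it is at most $2^a$ for $a\le2$, and at most $1.9^a$ for $a\ge3$. Now $\gamma\le pN(N/2)^{k/a}$. This is $\Oh(1)$ for $a\le2$, and it is $\Oh(k^2\,0.95^k)$ for $a\ge3$.

\emph{Sets with one cycle.} Let $b\le a$ be the number of nodes off the cycle. The trees attached to the cycle are too small to contain a walk. So each walk approaches the cycle, follows it in one direction, and then moves away from it, where the first and last parts may be empty. At most $2(w+a)$ walks end on the cycle. At most $2b$ others start on it, and at most $2b^2$ have both ends off it. Thus
\[
N/2\le w+a+b+b^2\le w\,(1+3a^2/w).
\]
In particular $N=\Oh(k^2)$. Since $\log(1+x)\le\sqrt x$, we have $(1+3a^2/w)^{w/a}\le e^{\sqrt{3k}}$. If $\mu=2wp$, this gives $\gamma\le pNe^{\sqrt{3k}}=\Oh(1/k)$. So far (H2) has not been used, which proves the last statement of the lemma.

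It remains to treat $\mu=2p$, where $w=k<g(v)$. By (H2), the cycle has length at least $k+\bar a$, where $\bar a=\lceil\log_qk\rceil$. If $a=\bar a$, then $b=0$ and $N=2(k+a)$. Using $k^{k/a}\le k\cdot k^{l/a}\le kq^l$, we get
\[
\gamma=2p\,(k+a)^{1+k/a}\le4ek\cdot p\,k^{k/a}\le4ek^2=\Oh(w\Lambda).
\]
If $a>\bar a$, then $k^{k/a}\le kq^{l\bar a/(\bar a+1)}$. Since $\bar a=\Oh(\log k)$,
\[
\gamma\le pNk^{k/a}e^{\sqrt{3k}}\le\Oh(k^3)\,2^{-l/(\bar a+1)}e^{\sqrt{3k}}=\Oh(1/k).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:sched}}\label{app:sched}

\begin{proof}
In (i) there are $k^{s_i}$ ways to prescribe the positions of the nodes of $U$ in their walks. So the weight is at most $k^{s_i}$ times the bound of Lemma~\ref{lem:spread}. Recall that $\xi$ is large. We consider three cases.

\paragraph{Case 1: $\lambda\le\log\vartheta$.}
Take $J=0$, so that only (iii) needs a proof. Here $\xi=\log\vartheta$ and $w\le k=\Oh(\log\vartheta)$. Hence $s_0\le\sqrt\vartheta$, and $s_0\log(2+\vartheta/s_0)\ge Dw\xi/2$.

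\paragraph{Case 2: $\lambda>\log\vartheta$ and $q\ge k^{20}$.}
Now $\xi=\lambda\le k\log q$, so $q$ is large. Put
\[
J=\lceil\log_ky\rceil+2,\qquad\delta_i=(i+2)^{-2},\qquad s_{i+1}=\lceil(1-\delta_i)ks_i\rceil.
\]
Since $\prod_{i\ge0}(1-\delta_i)=1/2$, we have $k^is_0/2\le s_i\le k^is_0$. In particular,
\[
Dwk^2y/2\le s_J\le Dk^4y\le3Dk^4\log d\le\sqrt q.
\]

For (i), apply Lemma~\ref{lem:spread} with $\rho=1$ and $u=(1-\delta_i)ks_i$. The weight is at most $4^{ks_i}q^{-\delta_iks_i/2}$. Since $J=\Oh(\log\log q)$, we have $q^{\delta_i/4}\ge4$. Also $\delta_is_i\ge2^{i-1}Dw/(i+2)^2\ge Dw/9$. So the weight is at most $q^{-Dwk/36}\le e^{-4w\xi}$.

Property (ii) follows from $2k^s\le e^{ks}$ and $\sum_{j<i}ks_j\le2k^is_0\le4s_i$.

For (iii), note that $\vartheta\ge\log n/(3k^2\log d)$ by~\eqref{eq:xi}. Hence $\vartheta/s_J\ge z/(9Dk^6)$. For every $B\ge1$ we have $\log(2+z)\le\log_2(2B)\log(2+z/B)$. Moreover $\log_2(18Dk^6)\le11k$. Therefore
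\[
s_J\log(2+\vartheta/s_J)\ge\frac{Dwk^2y}{2}\cdot\frac{\log(2+z)}{11k}\ge\frac D{22}\,wk\log d\ge24w\xi.
\]

\paragraph{Case 3: $\lambda>\log\vartheta$ and $q<k^{20}$.}
Now $\xi\le k\log q\le20k\log k$, so $k$ is large. Put
\[
J=2,\qquad s_1=w\lceil\sqrt k\,\rceil,\qquad s_2=w\lceil Dk\log q\rceil.
\]
Properties (ii) and (iii) are immediate, and $s_i<s_{i+1}\le ks_i/4$ for $i=0,1$.

Let $\rho=\min\{\lfloor(w-1)/2\rfloor,\lfloor k/8\rfloor\}$ and $Q=q^\rho$. Then $w\le9\rho$, so $w\log q\le9\log Q$. Moreover $Q/(k\log k)$ is large. This is clear if $\rho=\lfloor k/8\rfloor$, and otherwise $w\ge g$ and (H1) applies. All the nodes within distance $l$ of $U$ are within distance $(D+2)k$ of $v$, and $g(v)>2\rho$. By the second bound of Lemma~\ref{lem:spread}, the weight in (i) is at most
\begin{equation}\label{eq:case3}
\left(k^2\,(4s_{i+1}/Q)^{k/(2\rho)}\right)^{s_i}.
\end{equation}
We have $s_1=\Oh(\sqrt k\log Q)$ and $s_2=\Oh(k\log Q)$. If $i=0$ or $Q\ge k^2$, it follows that $4s_{i+1}\le Q^{2/3}$. Then~\eqref{eq:case3} is at most $(k^2q^{-k/6})^{s_i}\le q^{-Dwk/7}\le e^{-4w\xi}$.

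If $i=1$ and $Q<k^2$, then $\rho\le3\log k$ and $4s_2/Q=\Oh(k\log k/Q)\le1/e$. Then~\eqref{eq:case3} is at most $\exp(-wk^{3/2}/(7\log k))\le e^{-4w\xi}$.
\end{proof}

\section{A Lower Bound}\label{app:lower}

\begin{thm}[Lower Bound]\label{thm:lower}
For every $d$-regular graph with $d\ge3$ and every $l\ge1$, we have $m^*\ge x^*+\log_ky-\Oh(1)$ with probability $1-\Oh(\log^{-2}n)$. The constants are absolute.
\end{thm}

\begin{proof}
By Chebyshev's inequality, at most $n$ balls arrive by time $1-n^{-1/3}$ with probability $1-\Oh(n^{-1/3})$. So it suffices to consider the loads at that time. We split the process into two phases at time $t=1/(2+z)\le1/2$. Let $i=\max\{0,\lfloor\log_ky\rfloor-9\}$.

\emph{First phase.} Let $\F$ be a family of disjoint sets, each of size at most $k$. Let $Y$ count its members that are $i$-loaded at time $t$. We claim that
\begin{equation}\label{eq:phase1}
\Pr{Y<\tfrac12d^{-1/16}|\F|}\le4k^2d^{1/8}/|\F|.
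\end{equation}
We may assume that $i\ge1$. Then $y\ge2$, so $y\log(1/t)\le2\log d$.

Put $t_r=t(1-2^{-r})$ and $\pi_r=\min_u\Pr{h_{t_r}(u)\ge r}$. The balls that start at $u$ and rank $u$ first have rate at least $1/k$. So one of them arrives in $(t_{r-1},t_r]$ with probability at least $t2^{-r-1}/k\ge t^{2rk}$. The walk of the first such ball is independent of $h_{t_{r-1}}$. By Lemma~\ref{lem:basic}(i) and the Harris inequality, it is $(r-1)$-loaded at time $t_{r-1}$ with probability at least $\pi_{r-1}^k$. In that case $u$ has load at least $r$ once the ball is placed. Hence $\pi_r\ge t^{2rk}\pi_{r-1}^k$, and
\[
\log(1/\pi_i)\le\log(1/t)\sum_{r=1}^i2rk^{i-r+1}\le8k^i\log(1/t).
\]
Since $k^{i+1}\le y/256$, we get $\pi_i^k\ge d^{-1/16}$. The Harris inequality now gives $\Ex Y\ge d^{-1/16}|\F|$. The balls whose walks meet a member of $\F$ have rate at most $k^2|\F|$. So $\Var Y\le k^2|\F|$ by Lemma~\ref{lem:basic}(iii), and Chebyshev's inequality proves~\eqref{eq:phase1}.

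A maximal family of node-disjoint walks meets every walk. Comparing rates shows that it has at least $n/k^2$ members. If $x^*<20$ and $k\le\log n$, the theorem follows from~\eqref{eq:phase1} applied to this family. If $x^*<20$ and $k>\log n$, then $\log_ky=\Oh(1)$ and there is nothing to prove.

\emph{Second phase.} Suppose that $x^*\ge20$. If $x^*=x_0$, take the family above and put $(w,\mu,n_*)=(k,2p,n)$. Otherwise $x^*=x_j$ for some $j\ge3$. In that case take a maximal family of node-disjoint $j$-cycles and put $(w,\mu,n_*)=(j,2jp,n_j)$. Every node on a $j$-cycle is within distance $j/2$ of this family, so $|\F|\ge n_j/(jd^j)$. In both cases each $S\in\F$ has $|S|\le w$ and $\nu(S)\ge\mu$.

Let $\tau=wx^*$ and $H=x^*/(6p)$. Then $H\ge3\max\{d,k\}$, and $H\ge e^{\xi/2}\ge(\log n)^{1/10}$ by~\eqref{eq:xi}, whose proof did not use admissibility. Moreover $n_*\ge\tau!/\mu^\tau\ge(\tau/e\mu)^\tau\ge H^\tau$. It follows that
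\[
\tau\le\log_dn,\qquad\tau t\le\log d,\qquad|\F|\ge n_*H^{-2w}\ge H^{36}.
\]
So the right side of~\eqref{eq:phase1} is at most $H^{-33}\le\log^{-3}n$.

The second phase has length $t'=1-t-n^{-1/3}$. Put $b=\tau-10w\ge\tau/2$. Then $b/\mu\ge H$, and hence $\mu^b/b!\ge H^{10w}\mu^\tau/\tau!\ge H^{10w}/n_*$. Also $(t')^b\ge\exp(-2\tau(t+n^{-1/3}))\ge d^{-2}/2$. The probability that at least $b$ walks of this phase lie inside a given $S\in\F$ is therefore at least
\[
e^{-1}\frac{(\mu t')^b}{b!}\ge\frac{H^{10w}}{2ed^2n_*}.
\]
These events are independent of each other and of the first phase. If $Y\ge\frac12d^{-1/16}|\F|$, the expected number of $i$-loaded members for which they occur is at least $H^{8w}/(4ed^3)\ge H^{13}\ge\log n$. So one of them occurs with probability at least $1-1/n$. That member contains a node of load at least $i+b/w=i+x^*-10$.
\end{proof}

\section{Balanced Allocation on Non-Admissible Graphs}\label{app:beyond}

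We first show that neither (H1) nor (H2) can be weakened substantially. In both examples $k\to\infty$.

\paragraph{Condition (H1).}
Let $k<d=o(k\log k)$, so that (H2) holds. Let $G$ be a disjoint union of copies of $K_{d+1}$ with $\log n\sim k\log d$. Then $\log n=\Oh(\lambda)$, and $x^*+\log_ky=\Oh(1)$. For any constant $A$, a given copy receives at least $A(d+1)$ balls by time $1/2$ with probability $e^{-\Oh_A(d)}=n^{-o(1)}$. There are $n^{1-o(1)}$ independent copies. Hence $m^*\to\infty$ in probability, and~\eqref{eq:main} fails.

\paragraph{Condition (H2).}
Let $d=3$ and $j=k+a$, where $1\le a\le\log_2k-1$. By a theorem of Erd\H{o}s and Sachs (see~\cite{EJ}), there is a cubic graph with girth exactly $j$ and $2^{\Oh(j)}$ nodes. Let $G$ be a disjoint union of copies of it with $\log n\sim k^4$. Then (H1) holds, and $x^*+\log_ky=x_0+\Oh(1)$.

The second phase in Appendix~\ref{app:lower}, with $i=0$, also applies to $j$-cycles. It gives $m^*\ge x_j-\Oh(1)$ with probability $1-o(1)$, where $x_j=\tau(n_j,2jp)/j$. By Stirling's formula,
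\[
kx_0\log\frac{kx_0}{2ep}=\log n+\Oh(k),\qquad jx_j\log\frac{x_j}{2ep}=\log n+\Oh(k).
\]
So $x_0\sim x_j\sim k^2/\log2$. Put $B=\log(x_0/2ep)=k\log2+\Oh(\log k)$. Since $k\log k-aB\ge(\log2-o(1))k$, we get
\[
\frac{x_j}{x_0}=\frac{k\,(B+\log k)}{(k+a)(B+o(1))}\ge1+\frac{1-o(1)}k.
\]
Thus $m^*$ exceeds the value in~\eqref{eq:main} by $\Omega(k)$.

\medskip
Although the formula can fail, the maximum load always has bounded fluctuations.

\begin{thm}\label{thm:tight}
For every $d$-regular graph with $d\ge3$, every $l\ge1$, and all integers $x\ge1$ and $r\ge2$,
\[
\Pr{m^*<x}\cdot\Pr{m^*\ge x+r}\le\frac4{(r-1)!}.
\]
\end{thm}

\begin{proof}
Let $Y_x(t)=\sum_u(h_t(u)-x+1)^+$ be the number of balls of level at least $x$ at time $t$. Put $\phi_x(t)=\Ex{Y_x(t)}$ and $P=\Pr{Y_x(1)=0}$. For $0<t\le1$, Chebyshev's inequality and Lemma~\ref{lem:basic}(iii) give
\[
P\le\Pr{Y_x(t)=0}\le\phi_x'(t)/\phi_x(t)^2.
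\]
Integrating from $t$ to $1$, we get $P\,(1-t)\,\phi_x(t)\le1$.

A ball has level greater than $x$ exactly when its walk is $x$-loaded on arrival. Since $\nu(S)\le|S|$, we have $\phi_{x+1}'(t)=\Ex{\nu(\{u:h_t(u)\ge x\})}\le\phi_x(t)$. Iterating this inequality gives
\[
P\cdot\phi_{x+r}(1)\le\int_0^1\frac{(1-t)^{r-1}}{(r-1)!}\,P\,\phi_x(t)\,dt\le\frac1{(r-1)!}.
\]
The theorem follows from Markov's inequality and~\eqref{eq:poi}.
\end{proof}

\end{document}
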